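# The ADE link conjecture for positive Hopf-plumbed baskets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boileau, Boyer and Gordon proved that a prime strongly quasipositive link with Birman–Ko–Lee exponent at least 2 has an L-space cyclic branched cover only if it is an ADE link. We prove this for exponent at least 1, that is, for all basket links, and deduce it for all fibred positive links. Definiteness does not characterise ADE links among basket links. We show that definiteness together with the Casson–Walker invariant of the double branched cover does.

## 1. Introduction

Let $\Sigma_n(L)$ be the canonical $n$-fold cyclic branched cover of an oriented link $L\subset S^3$. For a Dynkin tree $\Delta\in\{A_m,D_m,E_6,E_7,E_8\}$, the *ADE link* (or simply laced arborescent link) $L(\Delta)$ is the boundary of the plumbing of positive Hopf bands along $\Delta$. Its double branched cover is spherical, hence an L-space. Prime links are assumed non-trivial.

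**Conjecture** ([BBG1], [BBG2]). *If $L$ is prime, fibred and strongly quasipositive, and $\Sigma_n(L)$ is an L-space for some $n\ge2$, then $L$ is an ADE link.*

The *BKL-exponent* $k(L)$ is the largest $k$ such that $L$ is the closure of a braid $(\sigma_1\cdots\sigma_{N-1})^kP\in B_N$ with $N\geq 2$ and $P$ strongly quasipositive. A *basket* is a surface obtained from a disc by plumbing positive Hopf bands along chords of that disc. By Banfield [Ban], $k(L)\ge1$ if and only if $L$ bounds a basket. These are also the $\mathcal T$-positive links (see [BT]). A fibred link, or its fibre, is *definite* if the symmetrised Seifert form of the fibre is definite.

### Previous results

- A strongly quasipositive link with an L-space cyclic branched cover is definite [BBG1].
- Prime definite positive braid links are ADE links (Baader [Baa]).
- The main theorem of [BBG2] says that prime definite links with $k(L)\ge2$ are ADE links, so the conjecture holds for $k(L)\geq 2$. That paper also proves the conjecture for braid index at most 3 and for baskets whose incidence graph is a single cycle. It finds prime definite basket links that are not ADE, and asks which definite basket links have L-space covers.
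- Fernandez Vilanova showed that definite checkerboard graph links are ADE [FV1], and that a basket link with form $A_m$ is $T(2,m+1)$ [FV2].
- Boyer, Gordon and Hu proved the conjecture for satellite knots [BGH1] and for Seifert links [BGH3]. For hyperbolic links they proved its left-orderability analogue [BGH2], which is not known to imply the L-space statement.

### New results

**Theorem A.** *Let $L$ be a prime strongly quasipositive link with $k(L)\ge1$. Then $\Sigma_n(L)$ is an L-space for some $n\ge2$ if and only if $L$ is an ADE link.*

The *incidence graph* $\Gamma$ of a basket has the chords as vertices and the crossing pairs as edges. In §2 we attach to each induced cycle $Z$ of $\Gamma$ a positive integer $p(Z)$, which counts the descents of the plumbing order around $Z$. Let $p_{\max}$ be the largest of these, with $p_{\max}=1$ if $\Gamma$ is a tree. Let $\lambda$ be the Casson–Walker invariant, normalised by $\lambda(\Sigma(2,3,5))=-1$.

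**Theorem B.** *Let $L$ bound a definite basket with connected incidence graph, and let $\Delta$ be the type of its symmetrised Seifert form, which is an irreducible root lattice up to sign. Then*
$$\chi\big(HF^+_{\rm red}(\Sigma_2(L))\big)\ \ge\ \det(L)\,\Big(\lambda\big(\Sigma_2(L)\big)-\lambda\big(\Sigma_2(L(\Delta))\big)\Big)\ \ge\ \frac{p_{\max}-1}{2}.$$
*Moreover, the following are equivalent.*

1. *$L$ is an ADE link.*
2. *$p(Z)=1$ for every induced cycle $Z$.*
3. *$\lambda(\Sigma_2(L))=\lambda(\Sigma_2(L(\Delta)))$.*
4. *$\Sigma_n(L)$ is an L-space for some $n\ge2$.*

**Corollary C.** *Every fibred link with a positive diagram bounds a basket. Hence the conjecture holds for positive links.*

The first sentence of Corollary C answers a question in [BT]. We do not settle the conjecture for $k(L)=0$.

The proof has two parts. In §3 we show that (2) implies (1). In §§4–6 we show that if (2) fails, a double twist along a suitable unknot gives a simpler basket with the same symmetrised form and strictly smaller $\lambda$. When $\Gamma$ is a cycle, this unknot is the axis of the 3-braid used in [BBG2, §9].

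## 2. Preliminaries

### Baskets

Let $U$ be the unknot, with its open book of discs $D_\varphi$, $\varphi\in\mathbb R/\mathbb Z$, each identified with a fixed disc $D$. Parametrise $U=\partial D$ by $\theta\in\mathbb R/\mathbb Z$ so that the circles $\{x\}\times\mathbb R/\mathbb Z$, oriented by $\varphi$, have linking number $-1$ with $U$. Thus, if $\varphi$ increases upwards, $\theta$ runs clockwise seen from above. Orient $D$ so that $\theta$ gives the boundary orientation.

A basket is given by $m\ge1$ chords $u$ of $D$ with distinct endpoints, and real *heights* $\varphi_u$ that are distinct mod 1. Start with a base page at some other height. For each $u$, attach a band that follows $u$ in the page $D_{\varphi_u}$ and has one full twist. Let $V_u$ be the core of this band together with the chord $u$ in the base page. The twist is chosen so that $V_u$ has framing $-1$.

The resulting surface $F$ is a fibre of $L=\partial F$. The curves $V_u$ form a basis of $H_1(F)$, and the monodromy is the product of the positive Dehn twists about them, in order of height. The link $L$ does not depend on the base page, or on how each chord is drawn between its endpoints.

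Let $S$ be the Seifert form, with the first argument pushed towards increasing $\varphi$. Take base page $D_0$ and heights in $(0,1)$. Counting crossings gives
$$S(V_u,V_u)=-1,\qquad S(V_u,V_v)=0,\qquad S(V_v,V_u)=V_u\cdot V_v\qquad(\varphi_u<\varphi_v).\tag{2.1}$$
Put $Q=-(S+S^T)$. For arbitrary real heights we have, up to the signs of the basis vectors,
$$Q_{uu}=2,\qquad Q_{uv}=-(-1)^{\lfloor\varphi_v-\varphi_u\rfloor}\,V_u\cdot V_v\quad(u\neq v).\tag{2.2}$$
So $F$ is definite exactly when $Q$ is positive definite. In that case $Q$ is a root lattice, and it is irreducible if $\Gamma$ is connected.

Write $s(u,v)\in[0,1)$ for the fractional part of $\varphi_v-\varphi_u$. The chords of an induced cycle $Z$, of length $r\ge3$, bound a polygon in $D$. Number them $u_1,\dots,u_r$ and orient them along the oriented boundary of the polygon, so that $V_{u_i}\cdot V_{u_{i+1}}=1$. We call this the *positive order*. For a triangle, it does not depend on how the chords are drawn. Define
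$$p(Z)=\sum_{i\in\mathbb Z/r}s(u_i,u_{i+1})\in\{1,\dots,r-1\}.$$
For heights in $(0,1)$, this is the number of descents.

By (2.2), $\prod_i(-Q_{u_iu_{i+1}})=(-1)^{p(Z)}$. If this product is $+1$, then some signed sum of the $V_{u_i}$ has square zero. Hence, as in [BBG2]:
$$\text{if $F$ is definite, then $p(Z)$ is odd and }\prod_i(-Q_{u_iu_{i+1}})=-1.\tag{2.3}$$

### Quoted results

**(R1)** [BBG1, Theorem 1.1]. If $L$ is strongly quasipositive and $\Sigma_n(L)$ is an L-space, then the form $(1-\zeta)S+(1-\bar\zeta)S^T$ of a quasipositive Seifert surface is definite for all $\zeta=e^{i\xi}$ with $2\pi/n\le\xi\le\pi$.

**(R2)** [AK]. The double cover of $B^4$ branched over the pushed-in surface $F$ is obtained from $B^4$ by attaching 2-handles along the preimages in $\Sigma_2(U)=S^3$ of the band cores. The linking matrix is $-Q$.

**(R3)** [W]; see also [Ru, §3]. Let $B$ be a null-homologous knot in a rational homology sphere $Y$. Let $f=\sum c_jt^j$ be its symmetric Alexander polynomial, normalised by $f(1)=|H_1(Y)|$. Then
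$$|H_1(Y)|\,\big(\lambda(Y_{+1}(B))-\lambda(Y)\big)=\sum_{j\ge1}j^2c_j .$$

**(R4)** [Ru, Theorem 3.3]. For a rational homology sphere $Y$,
$$|H_1(Y)|\,\lambda(Y)=\chi(HF^+_{\rm red}(Y))-\tfrac12\sum_{\mathfrak s}d(Y,\mathfrak s).$$

**(R5)** [OS1, Theorem 9.6], [OS2, Corollary 1.5]. If a rational homology sphere $Y$ bounds a simply connected negative definite 4-manifold $X$, then $d(Y,\mathfrak s)\ge\max(c_1(\mathfrak t)^2+b_2(X))/4$, where $\mathfrak t$ ranges over the extensions of $\mathfrak s$ to $X$. Equality holds for the ADE plumbings.

## 3. Baskets in which every $p(Z)$ is 1

**Proposition 3.1.** *If $F$ is definite, $\Gamma$ is connected, and $p(Z)=1$ for all induced cycles $Z$, then $L$ is an ADE link.*

Take heights in $(0,1)$ and list the curves as $V_1,\dots,V_m$ by increasing height. A *Hurwitz move* replaces consecutive curves $(V,W)$ by $(W',V)$, or does the reverse. Here $W'$ is the image of $W$ under the Dehn twist about $V$ or its inverse, whichever preserves the monodromy. In homology,
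$$W'=W+(V\cdot W)V.\tag{3.1}$$
The sign can be checked on the trefoil. There $W'$ is the image of $W$ under the monodromy or its inverse, so $Q(W',W')=2$.

We use three standard facts, over $\Bbbk=\mathbb F_2$.

**(C1)** (Seidel [Se, §§5 and 17].) Since the $V_i$ are homologically independent, they can be made exact and graded. Their derived directed Fukaya category has a full exceptional collection $\mathcal E_1,\dots,\mathcal E_m$. For $i<j$, the dimension of $\operatorname{Hom}^*(\mathcal E_i,\mathcal E_j)=HF^*(V_i,V_j)$ is the geometric intersection number of $V_i$ and $V_j$. Hurwitz moves correspond to mutations, so this formula persists after any sequence of moves. The same holds for subcollections.

**(C2)** Suppose that the non-zero spaces $\operatorname{Hom}^*$ between distinct members of such a collection are one-dimensional and form the edges of a tree $T$. Then the collection generates the bounded derived category of representations of an orientation of $T$, and its members are shifts of the simple representations. Indeed, all these morphisms can be shifted to degree one, and there are no non-trivial products because $T$ has no cycles.

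**(C3)** If $T$ is Dynkin, every indecomposable object of this derived category is a shift of $\nu^j(I)$, where $\nu$ is the Serre functor and $I$ is an indecomposable injective (Happel [H]). Up to shifts, applying $\nu^{\pm1}$ to a full exceptional collection is a sequence of mutations (Bondal [Bo]).

The following induction is modelled on the use of one-point extensions and the separation property in the representation theory of algebras.

*Proof of Proposition 3.1.* Suppose that Hurwitz moves produce curves that meet once along the edges of a tree and are otherwise disjoint. These curves form a basis of $H_1(F)$, so $F$ is a regular neighbourhood of their union. The open book is then that of a positive Hopf plumbing along the tree. Since $F$ is definite, the tree is Dynkin.

It therefore suffices to show that such Hurwitz moves exist. We use induction on $m$, the case $m=1$ being trivial.

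Choose a vertex whose removal leaves $\Gamma$ connected. A cyclic rotation of $(V_1,\dots,V_m)$ preserves every $p(Z)$, and is achieved by Hurwitz moves and a diffeomorphism of $F$. So we may assume that the chosen vertex is $m$. By induction and (C2), the category $\mathcal D_0$ generated by $\mathcal E_1,\dots,\mathcal E_{m-1}$ is the derived category of a Dynkin tree $T$. Its simple objects $\mathcal S_1,\dots,\mathcal S_{m-1}$ are obtained from the $\mathcal E_i$ by mutations and shifts.

Since $\mathcal D_0$ is generated by an exceptional collection, its inclusion has a right adjoint. So there is an object $M\in\mathcal D_0$ with
$$\operatorname{Hom}^*(X,M)=\operatorname{Hom}^*(X,\mathcal E_m)\quad\text{for all }X\in\mathcal D_0 .$$
It is non-zero because $m$ has a neighbour.

*Claim: $M$ is indecomposable.* Suppose that $M=M'\oplus M''$ with both summands non-zero. The space $\operatorname{Hom}^*(\mathcal E_i,M)$ has dimension one if $i$ is a neighbour of $m$, and vanishes otherwise. So the neighbours of $m$ split into non-empty sets $N'$ and $N''$, according to the summand to which $\mathcal E_i$ maps.

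Take a shortest path in $\Gamma-m$ between $N'$ and $N''$. Its interior avoids both sets, and together with $m$ it forms an induced cycle. This cycle has $p=1$, so its positive order is $x_1<\dots<x_r<m$.

In the subcollection $(V_{x_1},\dots,V_{x_r},V_m)$, move $V_{x_r}$ to the front by Hurwitz moves. This gives a curve $W$ and a corresponding object $X\in\mathcal D_0$. Each move resolves a single intersection point. By (3.1) it is the oriented resolution, which rounds off a corner of the polygon. So the polygon becomes a bigon between the only two intersection points of $W$ and $V_m$. By (C1), $\operatorname{Hom}^*(X,\mathcal E_m)=0$.

On the other hand, $[X]=\sum_i\pm[\mathcal E_{x_i}]$ in the Grothendieck group, and exactly one $x_i$ lies in $N'$. Hence $\operatorname{Hom}^*(X,M')$ has Euler characteristic $\pm1$. This contradiction proves the claim.

By (C3), $M$ is a shift of $\nu^j(I_v)$, where $I_v$ is the injective hull of some $\mathcal S_v$. The collection $\nu^j(\mathcal S_1),\dots,\nu^j(\mathcal S_{m-1})$ is reached by mutations, its morphisms have the pattern $T$, and
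$$\dim\operatorname{Hom}^*(\nu^j\mathcal S_i,\mathcal E_m)=\dim\operatorname{Hom}^*(\mathcal S_i,I_v)=\delta_{iv}.$$
By (C1), the corresponding curves and $V_m$ meet in the pattern of $T$ with a leaf attached at $v$. ∎

## 4. Choosing an axis

Throughout §§4–6, $F$ is definite, $\Gamma$ is connected, and $P$ is an induced cycle with $p(P)\ge3$.

Each chord $u$ divides $\partial D=\mathbb R/\mathbb Z$ into two closed intervals. Suppose that one of them, $I_u$, has been chosen for each chord in some set. A *chain* is a sequence $J_i=[a_i,b_i]$, $i\in\mathbb Z$, of lifts to $\mathbb R$ of chosen intervals, such that
$$a_{i+1}<b_i\quad\text{and}\quad J_{i+r}=J_i+1$$
for all $i$ and some period $r$. If $u_i$ is the chord of $J_i$, the *weight* of the chain is the integer $\sum_{i=1}^r s(u_i,u_{i+1})$.

The intervals have length less than 1, so $r\ge2$. If $a_{i+1}<b_{i-1}$, we may delete $J_i$ periodically, and this does not increase the weight. Repeating, we reach a *reduced* chain, meaning one with
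$$a_i<b_{i-1}<a_{i+1}<b_i\quad\text{for all }i.$$
A reduced chain of period 2 has weight 1. A reduced chain of period at least 3 is an induced cycle $Z$ in its positive order, and its weight is $p(Z)$. By (2.3), **every reduced chain has odd weight**.

Call a choice of intervals *admissible* if every chain has weight at least 3.

**Lemma 4.1.** *There is an admissible choice of intervals for all the chords, such that $P$ is a reduced chain.*

*Proof.* For the chords of $P$, choose the intervals facing away from the polygon. The only reduced chain is then $P$, so this choice is admissible.

Now add the other chords one at a time. Let the new chord $u$ have sides $I=[\alpha,\beta]$ and $I'=[\beta,\alpha+1]$, and suppose that neither gives an admissible choice. Then there are reduced chains of weight at most 2, hence of weight 1, of the forms
$$I,\ X_1,\dots,X_k,\ I+1,\dots\qquad\text{and}\qquad I',\ Y_1,\dots,Y_l,\ I'+1,\dots$$
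where the $X_i$ and $Y_j$ are lifts of earlier intervals. Write $a(\cdot)$ and $b(\cdot)$ for left and right endpoints. Then
$$a(Y_1)<\alpha+1<b(X_k),\qquad a(X_1)+1<\beta+1<b(Y_l).$$
So $X_1,\dots,X_k,Y_1,\dots,Y_l,X_1+1,\dots$ is a chain of earlier intervals. Its cyclic sequence of heights is obtained by concatenating two sequences of weight 1 and deleting both occurrences of $\varphi_u$. Its weight is therefore at most 2, a contradiction. ∎

Fix such a choice. A chain of period at most 3 has weight at most 2. Hence
$$\text{no three of the intervals }I_u\text{ cover the circle.}\tag{4.1}$$

Choose a lift $\tilde I_u\subset\mathbb R$ of each interval. By (4.1), at most one integer translate of $\tilde I_v$ meets $\tilde I_u$. The chords $u$ and $v$ cross exactly when such a translate exists and neither interval contains the other. In that case write the translate as $\tilde I_v+n(u,v)$. The *winding* of a directed cycle in $\Gamma$ is the sum of $n$ over its edges.

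The intervals of a cycle with non-zero winding cover the circle, and a minimal subcover gives a reduced chain. Consequently:

**(W)** Triangles have winding 0. A directed induced cycle $Z$ of positive winding is a reduced chain, so it has winding 1 and $p(Z)\ge3$.

Identify $D$ minus an interior point $z$ with the upper half-plane modulo unit translation. Draw $u$ as the image of the semicircle over $\tilde I_u$. Then $\theta$ extends to $D-z$, crossing chords meet once, and other pairs of chords are disjoint. The *axis* is the unknot $A=\{z\}\times\mathbb R/\mathbb Z$, a meridian of $U$.

Finally, let $Q(t)$ be the matrix with diagonal entries 2, entries $Q_{uv}t^{n(u,v)}$ for crossing chords, and zeros elsewhere. Write
$$f(t)=\det Q(t)=\sum_j c_jt^j,\qquad c_{-j}=c_j .$$
Changing the lifts conjugates $Q(t)$ by a diagonal matrix, so it does not change $f$.

## 5. Untwisting

**Proposition 5.1.** *There are new heights on the same chords, defining a basket link $L'$, with the following properties.*

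(a) *The form $Q$ is unchanged.*

(b) *The number $p(Z)$ drops by 2 for the induced cycles of non-zero winding, including $P$, and is unchanged for the others.*

(c) $\det Q\cdot\big(\lambda(\Sigma_2(L))-\lambda(\Sigma_2(L'))\big)=\sum_{j\ge1}j^2c_j$.

*Proof.* **The heights.** Give each directed edge $(u,v)$ of $\Gamma$ the cost $s(u,v)-2n(u,v)$. We claim that every directed cycle has cost at least 1.

Going along an edge and back costs 1. For an induced cycle, in either direction, the claim follows from (W). Any other cycle splits along a diagonal into two shorter cycles, whose costs add up to its own cost plus 1. The claim follows by induction on length.

Subtract a small $\varepsilon>0$ from every edge cost. There are still no negative cycles, so shortest-path distances give real numbers $\psi_u$ with
$$s(u,v)-2n(u,v)+\psi_v-\psi_u>0$$
for every directed edge. Applying this to the reversed edge shows that the left side is also less than 1.

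Put $\varphi'_u=\varphi_u+\psi_u$, perturbing $\psi$ so that the new heights are distinct mod 1. The displayed quantity is then the new value of $s(u,v)$, which proves (b). Also
$$\lfloor\varphi'_v-\varphi'_u\rfloor=\lfloor\varphi_v-\varphi_u\rfloor+2n(u,v),\tag{5.1}$$
so (a) follows from (2.2).

**The twist.** Define a homeomorphism of $S^3-A$ by
$$\tau(x,\varphi)=(x,\varphi+2\theta(x)).$$
It fixes $U$. We claim that $\tau(L')$ is isotopic to $L$.

Let $\theta_u$ be the real lift of $\theta$ along $u$ determined by $\tilde I_u$. The band $u$ of $\tau(L')$ follows the graph of the function $\varphi'_u+2\theta_u$ over the chord $u$. Where $u$ and $v$ cross, we have $\theta_u=\theta_v+n(u,v)$. So the difference of the two height functions there is $\varphi'_v-\varphi'_u-2n(u,v)$. By (5.1), this lies between the same consecutive integers as $\varphi_v-\varphi_u$.

The linear homotopy from these functions to the constants $\varphi_u$ therefore keeps the bands disjoint. It preserves their twisting, measured against $\partial/\partial\varphi$, and it only rotates their ends around $U$. This proves the claim.

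By our orientation convention, $\tau$ changes the framing of $U$ by $-2$. So it is a double left-handed twist, and $(S^3,L)$ is obtained from $(S^3,L')$ by $+\frac12$-surgery on $A$.

The axis meets the basket once, so its preimage $B\subset\Sigma_2(L')$ is a single knot. This knot bounds the preimage of a disc spanning $A$. The meridian of $A$ lifts to the meridian of $B$, and twice the longitude of $A$ lifts to the longitude of $B$. So the slope $\frac12$ lifts to the slope $1$:
$$\Sigma_2(L)=\Sigma_2(L')_{+1}(B).$$

**The Alexander polynomial.** Apply (R2) to $L'$. It presents $\Sigma_2(L')$ as surgery on knots $K_u\subset\Sigma_2(U)=S^3$ with linking matrix $-Q$. Before surgery, $B$ is an unknot.

The knot $K_u$ bounds a disc missing $B$, namely the preimage of the part of its page between $u$ and $I_u$. In the infinite cyclic cover of $S^3-B$, the lifts of $K_u$ are thus closed curves indexed by the lifts of $I_u$. Curves with disjoint intervals bound disjoint discs. At most one translate of $\tilde I_v$ meets $\tilde I_u$, so that translate carries the whole linking number of $K_u$ with $K_v$.

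The equivariant linking matrix is therefore $-Q(t)$. It presents the Alexander module of $B\subset\Sigma_2(L')$, so the Alexander polynomial is $f$. Now (c) follows from (R3). ∎

## 6. Positivity

**Proposition 6.1.** $\sum_{j\ge1}j^2c_j\ge1$.

*Proof.* Write $f(t)=g(t+t^{-1})$ with $g\in\mathbb Z[x]$. The sum equals the integer $g'(2)$, and $g(2)=\det Q>0$.

Since $P$ has winding 1, the product of the entries of $-Q(-1)$ around $P$ is $+1$, by (2.3). So $Q(-1)$ is not positive definite. The Hermitian matrix $Q(e^{i\xi})$ is therefore singular for some $\xi\in(0,\pi]$, and $g$ has a root in $[-2,2)$.

It suffices to prove that
$$\deg g\le2\quad\text{and}\quad c_2\ge0.\tag{6.1}$$
Indeed, $g$ then has positive leading coefficient, and all its roots are real and less than 2. This gives $g'(2)>0$.

**Types $A$ and $D$.** Write each basis vector as $\pm e_i\pm e_j$, and regard it as an edge $ij$ of a connected multigraph $H$. Two basis vectors are adjacent in $\Gamma$ when their edges share exactly one vertex. By linear independence, $H$ has at most one cycle.

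All induced cycles in the line graph of a tree are triangles. Since $P$ is not a triangle, $H$ is not a tree. Choose an edge $u$ such that $H-u$ is a tree. By (W), all cycles of $\Gamma-u$ have winding 0, so we can choose lifts with $n=0$ on $\Gamma-u$.

The neighbours of $u$ form two cliques, and $n(u,\cdot)$ is constant on each, again by (W). The two constants differ by 1, because $P$ has winding 1. After changing the lift of $I_u$, they are 0 and 1. Positive powers of $t$ then occur only in row $u$, and only to the first power. So $\deg g\le1$.

**Type $E$: the degree.** Now $m\le8$. Lift a directed cycle of length $\ell$ and winding $w>0$ to intervals $J_i$, with consecutive ones intersecting and $J_{i+\ell}=J_i+w$. By (4.1), the union $J_i\cup J_{i+1}\cup J_{i+2}$ has length less than 1. Hence
$$a(J_{i+3})<b(J_{i+2})<a(J_i)+1.\tag{6.2}$$
Iterating this $\ell$ times gives $\ell\ge3w+1$.

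Expand $\det Q(t)$ over permutations. A fixed point contributes the factor 2. A cycle of winding $w$ contributes $-t^w\prod(-Q_{uv})$, the product being over its edges. It follows that $\deg g\le2$. Every $t^2$ term comes from a 7-cycle of winding 2, an 8-cycle of winding 2, or two disjoint 4-cycles of winding 1.

*Case 1: there is a 7-cycle of winding 2.* Renumber the lifts of its intervals by $M_{2i}=J_i$ and $M_{j+7}=M_j+1$. Then (6.2) becomes
$$a(M_{j+2})<b(M_j)<a(M_{j+3})\quad\text{for all }j.$$
So left and right endpoints alternate, and $M_j$ crosses exactly $M_{j\pm1}$ and $M_{j\pm2}$. Label the seven chords by $j\in\mathbb Z/7$. Say that a step from $M_j$ to $M_{j+d}$ has displacement $d$. Winding 2 means total displacement 14.

The only permutation of these seven chords with total winding 2 is thus $j\mapsto j+2$. By (2.3), $Q_{j,j+1}Q_{j+1,j+2}Q_{j,j+2}=1$. Multiplying over $j$ shows that the coefficient $\prod_jQ_{j,j+2}$ of this permutation is $+1$. If $m=7$, we conclude that $c_2=1$.

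Let $m=8$, so that $\det Q=1$, and let $u$ be the eighth chord. The interval $\tilde I_u$ contains at most six of the endpoints above. Otherwise it would contain six consecutive endpoints running from some $b(M_{j+2})$ to $a(M_{j+7})$, and would cover the circle together with $M_j$ and $M_{j+2}$.

The number of endpoints it contains is odd. Otherwise the sum of the other seven basis vectors would lie in the kernel of $Q$ mod 2. So, after shifting indices, the set of $j$ for which $M_j$ crosses $\tilde I_u$ is one of
$$\{0\},\qquad\{-2,-1,0,1,2\},\qquad\{0,1,3\},\qquad\{0,2,3\}.$$

- In the first case $u$ lies on no cycle, so $c_2=2$.
- In the second case, replace $V_u$ by $V_u-Q_{u0}V_0$. By (2.3) and (W), applied to the triangles $\{u,0,j\}$, this turns $Q(t)$ into a matrix of the first kind. So $c_2=2$.
- In the last two cases, the $t^2$ term fixing $u$ has coefficient 2. In any other $t^2$ term, merge the two steps through $u$ into one step, of displacement $d\le3$. This gives a permutation of $\mathbb Z/7$ whose other six steps have displacement at most 2. So $d\in\{2,3\}$, and $d$ determines the merged step. If $d=2$, all other steps have displacement 2. If $d=3$, the merged step is $0\mapsto3$, and exactly one other step has displacement 1; bijectivity forces it to be $1\mapsto2$. So there are at most two further terms, each with coefficient $\pm1$, and $c_2\ge0$.

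*Case 2: there is no 7-cycle of winding 2.* We may assume that $c_2\ne0$. Then $m=8$ and $\det Q=1$.

We first show that $c_2$ is even. Remove a small disc around $z$ from $F$ to get $F^\circ$. For $t\in\overline{\mathbb F}_2-\{0,1\}$, pull back by $\theta:F^\circ\to\mathbb R/\mathbb Z$ the rank one local system with holonomy $t$. The $V_u$ form a basis of the twisted first homology. The intersection pairing with the homology of the dual system has matrix $Q(t)$ mod 2.

Since $\det Q$ is odd, $L$ is a knot. So $\partial F^\circ$ consists of two circles, on each of which $\theta$ has degree $\pm1$. Its twisted homology therefore vanishes, and the pairing is non-degenerate by Poincaré–Lefschetz duality. As also $f(1)=1$, the reduction of $f$ mod 2 has no non-zero root. Being symmetric, it equals 1. Thus $c_2$ is even.

Every directed cycle now satisfies $\ell\ge4w$. So shortest-path distances for the edge costs $1-4n(u,v)$ give integers $\rho(u)$ with
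$$\rho(v)-\rho(u)\le1-4n(u,v)$$
on all directed edges. Call an edge *tight* if equality holds. Summing over the eight steps shows that the $t^2$ terms are exactly the fixed-point-free permutations along tight edges.

A tight edge raises $\rho$ by 1 mod 4. Since such a permutation exists, each residue class of $\rho$ mod 4 contains two vertices. Therefore
$$c_2=\pm\prod_{i\in\mathbb Z/4}\det N_i,$$
where the $2\times2$ matrix $N_i$ has entries $Q_{uv}$ on the tight edges from class $i$ to class $i+1$, and zeros elsewhere.

These entries lie in $\{0,\pm1\}$ and $c_2\neq0$. So there is no cancellation in any $\det N_i$, and all $t^2$ terms have the same sign. Since $c_2$ is even, some $\det N_i$ has two non-zero terms. Switching between them exchanges an 8-cycle with a pair of 4-cycles.

Hence some $t^2$ term is a pair of 4-cycles of winding 1. These cycles are induced, since triangles have winding 0. By (2.3), the term has coefficient $+1$. So $c_2>0$, and (6.1) is proved. ∎

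## 7. Proofs of the main results

*Proof of Theorem B.* As long as some induced cycle has $p\ge3$, apply Proposition 5.1. Each step preserves $Q$ and decreases $\sum_Zp(Z)$. It lowers each $p(Z)$ by at most 2. So after $N\ge(p_{\max}-1)/2$ steps we reach a basket with every $p(Z)=1$. By Proposition 3.1 its boundary is an ADE link, and its form shows that this link is $L(\Delta)$.

Put $Y=\Sigma_2(L)$ and $Y_\Delta=\Sigma_2(L(\Delta))$. Both have $|H_1|=\det Q=\det(L)$. Propositions 5.1(c) and 6.1 give
$$\det(L)\,\big(\lambda(Y)-\lambda(Y_\Delta)\big)\ge N\ge(p_{\max}-1)/2 .$$

By (R2), $Y$ bounds a simply connected 4-manifold with intersection form $-Q$. The sum over $\mathfrak s$ of the lower bounds in (R5) depends only on this form, and $Y_\Delta$ attains it. Hence $\sum d(Y,\mathfrak s)\ge\sum d(Y_\Delta,\mathfrak s)$. Since $Y_\Delta$ is an L-space, (R4) gives
$$\chi(HF^+_{\rm red}(Y))=\det(L)\,\lambda(Y)+\tfrac12\sum_{\mathfrak s} d(Y,\mathfrak s)\ \ge\ \det(L)\,\big(\lambda(Y)-\lambda(Y_\Delta)\big).$$
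This proves both inequalities.

If $L$ is an ADE link, its form shows that it is $L(\Delta)$. So (1) implies (3) and (4). The second inequality shows that (3) implies (2), and Proposition 3.1 shows that (2) implies (1). It remains to show that (4) implies (2). For $n=2$ this follows from the two inequalities.

Let $n\ge3$, and suppose that $Z=(u_1,\dots,u_r)$ has $p=p(Z)\ge3$. Put $\zeta=e^{\pi i(p-1)/p}$ and $t=\bar\zeta$. Since $p$ is odd, $t^p=1$. Take heights in $(0,1)$. We can then define a non-zero vector $x=\sum x_iV_{u_i}$ by requiring $x_{i+1}=x_i$ at ascents and $x_{i+1}=tx_i$ at descents.

By (2.1), row $u_i$ of $(S-tS^T)x$ equals $x_i+(t-1)x_i-tx_i=0$. So $x$ is isotropic for
$$(1-\zeta)S+(1-\bar\zeta)S^T=(1-\zeta)(S-tS^T).$$
Since $2\pi/n\le2\pi/3\le\arg\zeta<\pi$, (R1) shows that $\Sigma_n(L)$ is not an L-space. ∎

*Proof of Theorem A.* If $L$ is an ADE link, then $\Sigma_2(L)$ is an L-space. Conversely, suppose that some $\Sigma_n(L)$ is an L-space. By [Ban], $L$ bounds a basket $F$, which is definite by (R1). If $\Gamma$ were disconnected, $F$ would be a boundary connected sum of two baskets, neither a disc, and $L$ would not be prime. So Theorem B applies, and $L$ is an ADE link. ∎

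*Proof of Corollary C.* Seifert's algorithm on a positive diagram of a fibred link gives the fibre $F$. The Seifert graph becomes a tree $T$ when parallel edges are identified ([Cr]; see also [Fu]).

For an edge $e$ of $T$, let $F_e$ consist of its two Seifert discs and all the bands between them. This is the standard fibre of a positive $(2,k)$ torus link. It is a basket whose base disc is formed by the two Seifert discs and any one of the bands.

The surface $F$ is an iterated Murasugi sum of the $F_e$ along Seifert discs [Cr]. So its monodromy is the product of their monodromies in some order [Ga].

Let $D$ be the union of all the Seifert discs and one band for each edge of $T$. Since $T$ is a tree, $D$ is a disc. The monodromy of $F$ is then a product of positive Dehn twists, one for each remaining band, along a curve that runs once over that band and otherwise lies in $D$. This is the open book of a basket with base disc $D$. The second assertion follows from Theorem A. ∎
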